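\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\p}[1]{\mathbb{P}^{#1}_k}
\newcommand{\Hilb}{\mathcal{H}\mathit{ilb}}
\newcommand{\M}{\mathfrak{M}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\emdim}{emdim}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\title[Irreducibility of the Gorenstein locus]{A short proof of the
irreducibility of the Gorenstein locus of the punctual Hilbert scheme of
degree $10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field $k$ of characteristic $0$, consider the
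locus $\Hilb_d^G(\p N)$ of finite Gorenstein subschemes of $\p N$ of degree
$d$. Casnati and Notari proved that it is irreducible for $d\le10$ and every
$N\ge1$. We give a short proof, which uses no classification of algebras, no
inverse systems and no tangent space to the Hilbert scheme.
\end{abstract}

\maketitle

\section{Introduction and notation}

Fix an algebraically closed field $k$ of characteristic $0$. The finite
subschemes of $\p N$ of degree $d$ are the points of the Hilbert scheme
$\Hilb_d(\p N)$, and the Gorenstein ones form an open subset
$\Hilb_d^G(\p N)$.

The whole scheme $\Hilb_d(\p N)$ is irreducible if $N\le2$ (see \cite{Fo}) or
$d\le7$, but it is already reducible for $d=8$ and $N\ge4$ (see \cite{CEVV}).
The Gorenstein locus stays irreducible for longer. Casnati and Notari showed
this for $d\le9$ in \cite{CN1} and for $d=10$ in \cite{CN2}. Our aim is a
short proof of both results.

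\begin{mainthm}
For $1\le d\le10$ and every $N\ge1$, the locus $\Hilb_d^G(\p N)$ is
irreducible.
\end{mainthm}

The proof in \cite{CN2} starts from the result of \cite{CN1} and from a list
of twelve Hilbert functions. For eleven of them the algebras are classified
and then deformed. For the last one, $(1,4,4,1)$, the argument is indirect:
the corresponding locus is irreducible by a theorem of Elias and Rossi
\cite{ER}, and a computer calculation shows that it contains a smoothable
point at which the Hilbert scheme is smooth.

Later Casnati, Jelisiejew and Notari \cite{CJN} reached $d\le13$, in
characteristic other than $2$ and $3$, without a computer (see also
\cite{Je}). Their proof uses Macaulay's inverse systems, Iarrobino's
symmetric decomposition of the Hilbert function \cite{Ia}, normal forms of
dual socle generators and ray families. It retains the indirect step through
smooth points of the Hilbert scheme.

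The idea here is to compare just two ideals of a local Gorenstein algebra
$(A,\M)$ of degree $d$ and embedding dimension $n$. They are $\M^2$ and its
annihilator $0:\M^2$, of dimensions $d-n-1$ and $n+1$. If
$0:\M^2\not\subseteq\M^2$, then adding one term to the multiplication of $A$
makes it non--local, and induction applies. Otherwise $d\ge2n+2$. For
$d\le10$ this leaves the classical case $n\le3$, and the case $n=4$,
$0:\M^2=\M^2$. In the latter the general $A$ is a quadric section of five
concurrent lines, and moving the quadric smooths it.

Section 2 contains the reduction to these three cases. They are treated in
Sections 3 and 4, and the Main Theorem is proved at the end of Section 4.
Beyond textbook material we quote only two facts on Pfaffians, stated in
Section 3. They serve for the case $n\le3$, which the earlier proofs also take
from the theory of Pfaffians. Several of our intermediate statements are known
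in some form. We prove them all and give their sources where they occur.

\subsection*{Notation}
Algebras are commutative, associative and unital. The degree of a finite
$k$--algebra $A$ is $\dim_k(A)$. If $A$ is local, $\M$ is its maximal ideal,
$\emdim(A):=\dim_k(\M/\M^2)$ and $\Soc(A):=0:\M$. A finite $k$--algebra is
Gorenstein if each of its local factors has a socle of dimension $1$. The dual
of a vector space $V$ is $V^*$.

\section{Reduction to the local case}

It is convenient to work with multiplication tables, as in \cite{Po}. Let
$T_d$ be the affine scheme of pairs consisting of a commutative, associative
product on the vector space $k^d$ and a unit for it. Let $U_d\subseteq T_d$ be
the open subset where the discriminant of the trace form does not vanish. A
finite algebra over a field of characteristic $0$ has non--zero discriminant
exactly when it is reduced, so $U_d$ is the locus of reduced algebras.

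\begin{definition}
A $k$--algebra of degree $d$ is \emph{smoothable} if its multiplication table
lies in the closure $\overline{U}_d$.
\end{definition}

The choice of a basis does not matter, because $\mathrm{GL}_d$ preserves
$U_d$. A product of smoothable algebras is smoothable, because the product
morphism $T_d\times T_e\to T_{d+e}$ maps $U_d\times U_e$ into $U_{d+e}$.

\begin{lemma}\label{family}
Let $P$ be a domain containing $k$ and let $R$ be a $P$--algebra which is a
free module of rank $d$. Assume that either
\begin{enumerate}
\item $R$ is reduced, or
\item $R/\mathfrak pR$ is smoothable for a dense set of $k$--points
$\mathfrak p\in\spec(P)$.
\end{enumerate}
Then $R/\mathfrak pR$ is smoothable for every $k$--point
$\mathfrak p\in\spec(P)$.
\end{lemma}

\begin{proof}
A basis of $R$ defines a morphism $\spec(P)\to T_d$. The preimage of
$\overline U_d$ is closed, so it is enough to see that it is dense. In case
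(2) this is the hypothesis. In case (1) it contains the generic point, since
the generic fibre is a localization of $R$ and so is reduced.
\end{proof}

Let $\mathcal R\subseteq\Hilb_d^G(\p N)$ be the locus of reduced subschemes.
It is the image of an open subset of $(\p N)^d$, hence irreducible.

\begin{lemma}\label{embed}
Let $X=\spec(A)\subseteq\p N$ have degree $d$. If $A$ is smoothable, then
$X\in\overline{\mathcal R}$.
\end{lemma}

\begin{proof}
Choose an affine space $\mathbb A^N_k\subseteq\p N$ containing $X$, and a
basis of $A$. The coordinate functions give vectors $v_1,\dots,v_N\in k^d$
which generate $A$ as an algebra. The tables in $\overline U_d$ for which
these same vectors are generators form an open neighbourhood $\Omega$ of the
table of $A$. The $v_i$ embed the tautological family over $\Omega$ in
$\mathbb A^N_k\times\Omega$. The resulting morphism $\Omega\to\Hilb_d(\p N)$
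has $X$ in its image and maps the dense subset $\Omega\cap U_d$ into
$\mathcal R$.
\end{proof}

So we must show that Gorenstein algebras of degree at most $10$ are
smoothable, and it suffices to consider local ones.

For a linear form $\lambda$ on a finite $k$--algebra $A$, the kernel of the
bilinear form $\langle a,b\rangle:=\lambda(ab)$ is the largest ideal contained
in $\ker(\lambda)$. In a local algebra every non--zero ideal meets the socle
non--trivially, and every subspace of the socle is an ideal. Hence $A$ is
Gorenstein if and only if $\langle\ ,\ \rangle$ is non--degenerate for some
$\lambda$.

When $A$ is local and Gorenstein we always fix a generator $s$ of $\Soc(A)$
and a linear form with $\lambda(s)=1$. Any such $\lambda$ gives a
non--degenerate form. For an ideal $I$ we then have $I^\perp=0:I$, since
$\langle a,I\rangle=\langle aI,A\rangle$.

\begin{proposition}\label{cases}
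Let $A$ be a local Gorenstein $k$--algebra of degree $d\le10$ and let
$n:=\emdim(A)$. Then one of the following holds:
\begin{enumerate}
\item $n\le3$;
\item $n\ge4$ and $0:\M^2\not\subseteq\M^2$;
\item $n=4$, $d=10$ and $0:\M^2=\M^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ideal $\M^2$ has codimension $n+1$, so its orthogonal $0:\M^2$ has
dimension $n+1$. If (1) and (2) fail, then $0:\M^2\subseteq\M^2$ and
\[
5\le n+1=\dim_k(0:\M^2)\le\dim_k(\M^2)=d-n-1\le5.
\]
Equality holds throughout, which is (3).
\end{proof}

\section{The cases $\emdim(A)\le3$ and $0:\M^2\not\subseteq\M^2$}

In this section the degree is arbitrary. For an alternating matrix $\Phi$ of
odd size $r\ge3$, let $\Pf(\Phi)$ be the ideal generated by its Pfaffians of
order $r-1$. These are the two results that we quote.

\begin{itemize}
\item[(P1)] Every Artinian Gorenstein quotient of $k[[x_1,x_2,x_3]]$ is
defined by $\Pf(\Phi)$, for some such $\Phi$ with entries in the maximal ideal
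(see \cite[Theorem 2.1]{BE}).
\item[(P2)] If $Z$ is such a matrix whose entries $z_{ij}$, $i<j$, are
indeterminates, then $k[z_{ij}]/\Pf(Z)$ is a Cohen--Macaulay domain of
dimension $\binom r2-3$ (see \cite{KL}).
\end{itemize}

The following consequence is classical, and so is its proof by passing to the
generic matrix (see \cite{KL} and \cite[Proposition 2.5]{CN1}).

\begin{proposition}\label{three}
A finite local Gorenstein $k$--algebra $A$ with $\emdim(A)\le3$ is smoothable.
\end{proposition}

\begin{proof}
Write $A=k[[x_1,x_2,x_3]]/\Pf(\Phi)$ as in (P1), with $\Phi=(\phi_{ij})$ of
size $r$. Put $m:=\binom r2$ and
\[
R:=k[[x_1,x_2,x_3,z_{ij}]]/\Pf(Z).
\]
By (P2), $R$ is the completion of a graded Cohen--Macaulay domain of dimension
$m$. So $R$ is Cohen--Macaulay of dimension $m$, and it is a domain, as one
sees from the terms of lowest degree. The quotient of $R$ by the $m$ elements
$t_{ij}:=z_{ij}-\phi_{ij}$ is $A$, hence they are a system of parameters.
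Being complete and Cohen--Macaulay, $R$ is therefore a finite free module over
the power series ring $k[[t_{ij}]]$. Its closed fibre $A$ is smoothable by
Lemma \ref{family}\,(1).
\end{proof}

The next case needs only one formula.

\begin{proposition}\label{split}
Let $A$ be a finite local Gorenstein $k$--algebra with $\emdim(A)\ge2$ and
$0:\M^2\not\subseteq\M^2$. Then $A$ is the fibre at $t=0$ of a finite free
$k[t]$--algebra whose fibres $A_t$ are Gorenstein and non--local for all but
finitely many $t\in k$.
\end{proposition}

\begin{proof}
Let $K:=0:\M^2$. Since $\M\ne\Soc(A)$ we have $\M^2\ne0$, so $K\subseteq\M$.
The hypothesis says that $K\not\subseteq K^\perp$, that is, the symmetric form
$\langle\ ,\ \rangle$ is not zero on $K$. Hence there is $x\in K$ with
$\langle x,x\rangle=1$. For $a\in\M$ put $\varphi(a):=\lambda(xa)$. As
$x\M^2=0$, the element $xa$ lies in the socle. Thus
\[
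xa=\varphi(a)s,\qquad \varphi(\M^2)=0,\qquad \varphi(x)=1.
\]
Define a commutative product $*$ on $A=k\oplus\M$, depending on $t$, by
keeping the unit $1$ and setting
\[
a*b:=ab+t\,\varphi(a)\varphi(b)\,x\qquad(a,b\in\M).
\]
Then $\varphi(a*b)=t\varphi(a)\varphi(b)$, and so for $a,b,c\in\M$
\[
(a*b)*c=abc+\varphi(a)\varphi(b)\varphi(c)\,(ts+t^2x).
\]
The right hand side is symmetric in $a,b,c$, hence $*$ is associative. This
makes $A\otimes_kk[t]$ a $k[t]$--algebra with $A_0=A$.

The determinant of the bilinear form $\lambda(a*b)$ on $A$ is a polynomial in
$t$ which does not vanish at $0$. So $A_t$ is Gorenstein for all but finitely
many $t$. Finally $\M$ is a proper ideal of $A_t$, and
$t\varphi\colon\M\to k$ is multiplicative for $*$ and sends $x$ to $t$. For
$t\ne0$ the element $x$ is therefore neither invertible nor nilpotent in
$A_t$, and $A_t$ is not local.
\end{proof}

\begin{remark}
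In the language of inverse systems, the condition on $0:\M^2$ says that $A$
has a dual socle generator of the form $g(y_1,\dots,y_{n-1})+y_n^2$. That such
algebras deform to non--local ones is known: see \cite{CENR} for socle degree
$3$ and \cite{CJN} in general. The product $*$ makes both the normal form and
the verification of flatness unnecessary.
\end{remark}

\section{The case $0:\M^2=\M^2$}

Let $V$ be a vector space of dimension $4$ and let $F$ be a symmetric
trilinear form on $V$. Define a graded algebra
\[
A_F:=k\oplus V\oplus V^*\oplus ks,
\]
with summands in degrees $0,1,2,3$, by the rules
\[
u\cdot v:=F(u,v,-)\in V^*,\qquad v\cdot\xi:=\xi(v)s
\qquad(u,v\in V,\ \xi\in V^*).
\]
It is associative because $(uv)w=F(u,v,w)s$ is symmetric. The structure
constants are polynomial in $F$, so the $A_F$ are the fibres of a free algebra
of rank $10$ over the affine space of all $F$.

The next lemma is a case of \cite[Theorem 3.3]{ER}. We obtain it by choosing
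an isotropic complement. Splitting off the plane spanned by $1$ and $s$ is an
idea also used in \cite{HJNY}.

\begin{lemma}\label{graded}
If $A$ is as in case {\rm(3)} of Proposition \ref{cases}, then $A\cong A_F$
for some $F$.
\end{lemma}

\begin{proof}
From $0:\M^2=\M^2$ we get $s\in\M^2$ and $\M^4=0$, whence $\M^3\subseteq ks$.
Choose $\lambda$ with $\lambda(s)=1$ and $\lambda(1)=0$. Then $k\oplus ks$ is
a hyperbolic plane, so its orthogonal complement $W=\M\cap\ker(\lambda)$ is
non--degenerate of dimension $8$. The subspace $L:=\M^2\cap\ker(\lambda)$ of
$W$ is totally isotropic of dimension $4$. It therefore has a totally
isotropic complement $V$ in $W$, and $\langle\ ,\ \rangle$ identifies $L$ with
$V^*$. Thus $A=k\oplus V\oplus L\oplus ks$.

Put $F(u,v,w):=\lambda(uvw)$ for $u,v,w\in V$. Since $V$ is totally isotropic,
$uv$ lies in $L$, where it corresponds to $F(u,v,-)$. For $\xi\in L$ we have
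$v\xi\in\M^3$, so $v\xi=\langle v,\xi\rangle s$. Lastly $L^2=0$ and $s\M=0$.
These are the rules defining $A_F$.
\end{proof}

We also need the easy half of Sylvester's pentahedral theorem, of which we
recall the usual proof.

\begin{lemma}\label{five}
The forms $F(u,v,w)=\sum_{i=1}^5\ell_i(u)\ell_i(v)\ell_i(w)$, where any four
of $\ell_1,\dots,\ell_5\in V^*$ are linearly independent, are dense among all
symmetric trilinear forms on $V$.
\end{lemma}

\begin{proof}
Identify $F$ with the cubic $F(v,v,v)$ in coordinates $y_1,\dots,y_4$. The
independence condition is open and non--empty. So it suffices to show that
$(\ell_1,\dots,\ell_5)\mapsto\sum\ell_i^3$ has surjective differential at one
point. Take $\ell_i=y_i$ for $i\le4$ and $\ell_5=y_1+\dots+y_4$. The image
$\sum\ell_i^2V^*$ of the differential contains every monomial $y_i^2y_j$. The
remaining monomials are $m_j:=y_1y_2y_3y_4/y_j$, $1\le j\le4$. Modulo the
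former, $y_i\ell_5^2\equiv2\sum_{j\ne i}m_j$, and these four sums span the
same space as the $m_j$.
\end{proof}

It is classical that a presentation of $F$ as a sum of powers relates $A_F$ to
the cone over a finite set of points (see \cite{IK}). For five points of
$\p3$, a single quadratic equation on the cone cuts out $A_F$.

\begin{proposition}\label{cubic}
Every algebra $A_F$ is smoothable.
\end{proposition}

\begin{proof}
By Lemma \ref{family}\,(2) we may take $F$ as in Lemma \ref{five}. There is a
relation $\sum a_i\ell_i=0$ with all $a_i\ne0$. Let $E:=k^5$, with
componentwise product, and let $\tr\colon E\to k$ be the sum of the
coordinates. Then $a:=(a_1,\dots,a_5)$ is a unit of $E$. Embedding $V$ in $E$
by $(\ell_1,\dots,\ell_5)$, we have
\[
V=\{\,v\in E\mid\tr(av)=0\,\},\qquad F(u,v,w)=\tr(uvw).
\]
Consider the graded subring and the element
\[
R:=k\oplus V\tau\oplus E\tau^2\oplus E\tau^3\oplus\cdots\subseteq E[\tau],
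\qquad q:=a\tau^2\in R.
\]
The ring $E[\tau]$ is reduced, and it is a free $k[q]$--module on any basis of
$E\oplus E\tau$. Hence $R$ is reduced and, $k[q]$ being a principal ideal
domain, finite and free over $k[q]$. By Lemma \ref{family}\,(1) the algebra
\[
R/qR=k\oplus V\tau\oplus(E/ka)\tau^2\oplus(E/aV)\tau^3
\]
is smoothable.

Now $V$ is the orthogonal of $a$ for the non--degenerate form $\tr(ee')$ on
$E$, so this form identifies $E/ka$ with $V^*$. Also $aV=\ker(\tr)$, so $\tr$
identifies $E/aV$ with $k$. Under these identifications the product of
$u,v\in V$ is the linear form $w\mapsto\tr(uvw)=F(u,v,w)$, and the product
$V\times V^*\to k$ is evaluation. Therefore $R/qR\cong A_F$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We show by induction on $d\le10$ that every Gorenstein $k$--algebra $A$ of
degree $d$ is smoothable. If $A$ is not local, it is a product of Gorenstein
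algebras of lower degree, hence smoothable.

If $A$ is local, apply Proposition \ref{cases}. In case (1) use Proposition
\ref{three}, which includes $d=1$. In case (2), almost all the fibres of the
family in Proposition \ref{split} are non--local Gorenstein algebras of degree
$d$. We have just seen that these are smoothable, so $A$ is smoothable by
Lemma \ref{family}\,(2). In case (3) use Lemma \ref{graded} and Proposition
\ref{cubic}.

Lemma \ref{embed} now gives
$\mathcal R\subseteq\Hilb_d^G(\p N)\subseteq\overline{\mathcal R}$ for every
$N\ge1$. Since $\mathcal R$ is irreducible, so is $\Hilb_d^G(\p N)$.
\end{proof}

\begin{remark}
The bound $d\le10$ enters only through Proposition \ref{cases}. Without it,
the same argument shows that a non--smoothable Gorenstein algebra of least
degree is local, with $n\ge4$ and $0:\M^2\subseteq\M^2$, hence $d\ge2n+2$. By
\cite{CJN} this least degree is $14$. The known examples, with Hilbert
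function $(1,6,6,1)$, satisfy $d=2n+2$.
\end{remark}

\begin{thebibliography}{C--E--V--V}

\bibitem[B--E]{BE} D.A. Buchsbaum, D. Eisenbud, \emph{Algebra structures for
finite free resolutions, and some structure theorems for ideals of codimension
$3$}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem[C--E--V--V]{CEVV} D.A. Cartwright, D. Erman, M. Velasco, B. Viray,
\emph{Hilbert schemes of $8$ points}, Algebra Number Theory \textbf{3} (2009),
763--795.

\bibitem[C--E--N--R]{CENR} G. Casnati, J. Elias, R. Notari, M.E. Rossi,
\emph{Poincar\'e series and deformations of Gorenstein local algebras with low
socle degree}, arXiv:1005.1677.

\bibitem[C--J--N]{CJN} G. Casnati, J. Jelisiejew, R. Notari,
\emph{Irreducibility of the Gorenstein loci of Hilbert schemes via ray
families}, Algebra Number Theory \textbf{9} (2015), 1525--1570.

\bibitem[C--N1]{CN1} G. Casnati, R. Notari, \emph{On the Gorenstein locus of
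some punctual Hilbert schemes}, J. Pure Appl. Algebra \textbf{213} (2009),
2055--2074.

\bibitem[C--N2]{CN2} G. Casnati, R. Notari, \emph{Irreducibility of the
Gorenstein locus of the punctual Hilbert scheme of degree $10$},
arXiv:1003.5569. Published as \emph{On the irreducibility and the
singularities of the Gorenstein locus of the punctual Hilbert scheme of degree
$10$}, J. Pure Appl. Algebra \textbf{215} (2011), 1243--1254.

\bibitem[E--R]{ER} J. Elias, M.E. Rossi, \emph{Isomorphism classes of short
Gorenstein local rings via Macaulay's inverse system}, Trans. Amer. Math. Soc.
\textbf{364} (2012), 4589--4604.

\bibitem[Fo]{Fo} J. Fogarty, \emph{Algebraic families on an algebraic
surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem[H--J--N--Y]{HJNY} M. Hoyois, J. Jelisiejew, D. Nardin, M. Yakerson,
\emph{Hermitian K--theory via oriented Gorenstein algebras}, J. Reine Angew.
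Math. \textbf{793} (2022), 105--142.

\bibitem[Ia]{Ia} A. Iarrobino, \emph{Associated graded algebra of a Gorenstein
Artin algebra}, Mem. Amer. Math. Soc. \textbf{107} (1994), no. 514.

\bibitem[I--K]{IK} A. Iarrobino, V. Kanev, \emph{Power sums, Gorenstein
algebras, and determinantal loci}, Lecture Notes in Math. \textbf{1721},
Springer, 1999.

\bibitem[Je]{Je} J. Jelisiejew, \emph{Hilbert schemes of points and
applications}, Ph.D. thesis, arXiv:2205.10584.

\bibitem[K--L]{KL} H. Kleppe, D. Laksov, \emph{The algebraic structure and
deformation of Pfaffian schemes}, J. Algebra \textbf{64} (1980), 167--189.

\bibitem[Po]{Po} B. Poonen, \emph{The moduli space of commutative algebras of
finite rank}, J. Eur. Math. Soc. \textbf{10} (2008), 817--836.

\end{thebibliography}

\end{document}
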